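# The grasshopper problem: existence of optimal lawns and optimality of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** A grasshopper lands at a random point of a lawn of given volume in $\mathbb R^N$ and jumps a distance $d$ in a random direction. Which lawn maximizes the probability that it stays on the lawn? We prove that for every $N\ge2$ and $d>0$ the optimum over variable-density lawns is attained by a bounded set. For every $N\ge3$, the ball is the unique optimal lawn for small jumps, in contrast with the plane. For each fixed ratio of $d$ to the radius $R$ of the ball, in all sufficiently high dimensions, the ball is optimal if and only if $d\le R$.

## 1. Introduction

Normalize Lebesgue measure on $\mathbb R^N$ so that the unit ball $B$ has measure $1$. A *density* is an integrable function with values in $[0,1]$. A *lawn* is a density of integral $1$. With $\omega$ uniform on $\mathbb S^{N-1}$, put
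$$S_df(x)=\mathbb E f(x+d\omega),\qquad I_d(f)=\langle f,S_df\rangle .$$
The grasshopper problem is to maximize $I_d$ over lawns. In this normalization $R=1$.

### Previous results

Goulko and Kent [GK] posed the problem, motivated by the Bell inequalities of [KP]. They asked which lawns, if any, attain the supremum. They showed that in the plane the disc is not optimal for any $d>0$.

Llamas, Kent-Dobias, Chen, Kent and Goulko [L1] studied higher dimensions.

- They showed that for $N\ge3$ a flat boundary is stable to second order under plane-wave perturbations.
- They found numerically that for $N=3$ the ball is optimal when $d\le1$, and observed that it is not optimal when $d>1$.
- They noted that all known results are consistent with there always being an optimal lawn of density one.

The resulting prediction is that rotational symmetry is restored for small jumps when $N\ge3$; see also [L2]. To my knowledge, global optimality of the ball had not been proved for any $N$ and $d$, and existence of an optimal lawn was open.

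The obstacle is that the kernel of $S_d$ is a singular measure which vanishes near the origin. The Riesz rearrangement inequality identifies the ball as optimal only for radially nonincreasing kernels. The same restriction applies to its stability versions [CM, Ch, FL]. For other kernels balls can fail to be optimal [BB]. Cesaroni and Novaga [CN] proved existence of optimal densities for integrable kernels, and of optimal sets when the kernel has a suitable maximum at the origin. Neither hypothesis holds here.

### New results

**Theorem 1.** Let $N\ge2$ and $d>0$. The supremum of $I_d$ over all lawns is attained by the indicator of a bounded set. Every optimal lawn $f$ has bounded support, and there is $c>0$ such that
$$f=1\ \text{ a.e. on }\{S_df>c\},\qquad f=0\ \text{ a.e. on }\{S_df<c\}.\tag{1}$$

**Theorem 2.** For every $N\ge3$ there are $d_N,c_N>0$ such that, for $0<d\le d_N$ and every lawn $f$,
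$$I_d(1_B)-I_d(f)\ \ge\ c_N\,d\,\inf_z\|f-1_{B+z}\|_1^2 .$$
In particular, balls are the only optimal lawns.

**Theorem 3.** For every $\varepsilon\in(0,1)$ there is $N(\varepsilon)$ such that, for $N\ge N(\varepsilon)$ and $\varepsilon\le d\le1$, balls are the only optimal lawns.

The endpoint $d=1$ is sharp. For $d>1$ the function $S_d1_B$ vanishes near the origin, so $1_B$ violates (1).

The proof of Theorem 2 also removes the monotonicity assumption from the nonlocal isoperimetric inequality at large volume.

**Corollary 4.** Let $N\ge3$, and let $\mu\neq0$ be a rotation-invariant positive measure on $\mathbb R^N\setminus\{0\}$ with $\int|h|\,d\mu<\infty$. For all sufficiently large volumes, balls are the only minimizers of $\int|E\setminus(E+h)|\,d\mu(h)$ among sets of that volume.

By [GK], Theorem 2 and Corollary 4 are false for $N=2$. I do not compute $d_N$ or $N(\varepsilon)$. In particular, I do not obtain the whole range $d\le1$ for $N=3$, nor the shape of the optimal planar lawn.

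### Method

We follow the idea of [CN]: relax to densities, and play the first variation, given by the potential $S_df$, against the second variation, given by the kernel. Together with concentration compactness this gives Theorem 1.

At the ball, with $g=f-1_B$, the two variations give the exact formula
$$D_d(f):=I_d(1_B)-I_d(f)=-2\langle g,S_d1_B\rangle-\langle g,S_dg\rangle.\tag{2}$$
We must show that the first term dominates. As in [Ch, FL], we reduce this to a spectral gap on the sphere. Two devices replace monotonicity of the kernel. For small jumps, we chain many jumps along spherical polygons, which are flexible when $N\ge3$. In high dimension, we dominate $S_d$ in Fourier space, up to a small error, by the kernel of a slightly larger solid ball.

## 2. Proof of Theorem 1

Write $S=S_d$ and $I=I_d$. Let $M(m)$ be the supremum of $I$ over densities of mass $m$. On densities, $I$ is monotone and $2$-Lipschitz in $L^1$, so $M$ is continuous. Also $M(m)>0$ for $m>0$. Placing compactly supported densities far apart gives
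$$M(a+b)\ge M(a)+M(b).$$
The Fourier multiplier of $S$ is less than $1$ away from the origin and is $O(|\xi|^{-(N-1)/2})$.

**Step 1: maximizers have bounded support.** Let $f$ attain $M(m)$, $m>0$, and put $V=Sf$. Differentiating along segments shows that $f$ maximizes $\int hV$ among densities $h$ of mass $m$. The bathtub principle gives (1) for some $c\ge0$.

Suppose $c=0$, and let $U=\{V>0\}$. Then $1_U\le f$, so $S1_U=0$ a.e. outside $U$. Hence $\langle1_U,S1_U\rangle=\|1_U\|_2^2$. By Plancherel $|U|=0$, contradicting $\int V=m$.

Thus $c>0$ and $f\le c^{-1}Sf$. Iterating gives $V\le c^{-2}S^3f$. The multiplier of $S^3$ is in $L^2$, so $S^3f$ has an integrable Fourier transform and tends to $0$ at infinity. By (1), $f$ has bounded support.

**Step 2: if $a,b>0$ and $M(a),M(b)$ are attained, then $M(a+b)>M(a)+M(b)$.** Let $f,h$ be maximizers. The overlap $O(z)=\int f(x)h(x-z)\,dx$ is continuous, nonzero and compactly supported. Choose $z_0$ with $O(z_0)>0$ whose first coordinate is within $d/2$ of the supremum over such points. Put $z=z_0+de_1$.

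Then $O(z)=0$ and $SO(z)>0$. So $f+h(\cdot-z)$ is a density, and its value is $M(a)+M(b)+2SO(z)$.

**Step 3: for each $m>0$ there is $a\in(0,m]$ such that $M(a)$ is attained and $M(m)=M(a)+M(m-a)$.** Let $f_n$ be a maximizing sequence. By the decay of its multiplier, $S$ is a limit in $L^2$ operator norm of convolutions with continuous compactly supported kernels. Hence $\sup_z\int_{B+z}f_n\to0$ would imply $I(f_n)\to0$. After translating and passing to a subsequence, we therefore have $f_n\rightharpoonup f$ in $L^2$, where $f$ is a density of mass $a\in(0,m]$.

For each $L$, the operator $1_{LB}S1_{LB}$ is compact, and
$$I(f_n)\le I(f_n1_{LB})+M\Big(m-\int_{LB}f_n\Big)+2\int_{L<|x|<L+d}f_n .$$
Let $n\to\infty$ and then $L\to\infty$. We get
$$M(m)\le I(f)+M(m-a)\le M(a)+M(m-a)\le M(m),$$
which proves the claim.

**Step 4: existence.** If $a<m$, apply Step 3 to $m-a$, obtaining a mass $b>0$. By Step 2,
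$$M(m)=M(a)+M(b)+M(m-a-b)<M(a+b)+M(m-a-b)\le M(m).$$
This is impossible, so $a=m$.

**Step 5: an optimal set.** Cover the support of a maximizer $f$ by finitely many disjoint cubes of diameter less than $d$. For each such cube $Q$,
$$I(f)=I(f1_{Q^c})+2\langle f1_Q,S(f1_{Q^c})\rangle .$$
This is affine in $f1_Q$. By the bathtub principle we can replace $f1_Q$ by the indicator of a subset of $Q$ of the same mass without decreasing $I$. Doing this in each cube in turn proves the theorem. ∎

## 3. Preliminaries for $N\ge3$

**Polar coordinates.** The coordinate $\omega_1$ has density
$$k(z)=a_N(1-z^2)^{(N-3)/2}1_{|z|<1},\qquad a_N\asymp\sqrt N.$$
We have $dx=Nr^{N-1}dr\,d\theta$, where $d\theta$ is the uniform probability measure on the sphere. Let $\mathbb E_\varphi$ denote the average over pairs $(\theta,\theta')$ at angle $\varphi$. Conditioning on $r'=|x+d\omega|$ gives
$$\int\mathbb E\,\Phi(x,x+d\omega)\,dx=\iint w(r,r')\,\mathbb E_{\varphi(r,r')}\Phi(r\theta,r'\theta')\,dr\,dr',\tag{3}$$
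where
$$w(r,r')=\frac{Nr^{N-2}r'}{d}\,k\Big(\frac{r^2+d^2-r'^2}{2rd}\Big),\qquad 4rr'\sin^2\frac{\varphi(r,r')}2=d^2-(r-r')^2 .$$

Define $M_\varphi$ on $L^2(\mathbb S^{N-1})$ by $\langle u,M_\varphi v\rangle=\mathbb E_\varphi u(\theta)v(\theta')$. By Laplace's formula for Gegenbauer polynomials, its eigenvalue on spherical harmonics of degree $l$ is
$$p_l(\varphi)=\mathbb E\,Y^l,\qquad Y=\cos\varphi+iZ\sin\varphi .\tag{4}$$
Here $Z$ is a coordinate of a uniform point of $\mathbb S^{N-2}$, so $\mathbb EZ^2=1/(N-1)$. We write $\Pi$ for the projection onto degrees $0$ and $1$.

The potential $V=S_d1_B$ is radial, and at $|x|=r$ it equals
$$V=\mathbb P\Big(\omega_1>\frac{r^2+d^2-1}{2rd}\Big).\tag{5}$$

**Inversions.** Put $y=x+d\omega$, and define
$$\operatorname{Inv}(f)=\int\mathbb E\big[f(x)(1-f(y))1_{|y|<|x|}\big]dx,\qquad \gamma(r)=\mathbb P\Big(\omega_1>\frac d{2r}\Big).$$
Note that $\gamma(|x|)=\mathbb P(|y|<|x|)$. By symmetry in $x$ and $y$,
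$$I_d(f)=2\int f(x)\gamma(|x|)\,dx-2\operatorname{Inv}(f),\qquad \operatorname{Inv}(1_B)=0.\tag{6}$$
This is a nonlocal calibration identity of the kind used in [Ca].

**A one-dimensional bound.** If $h:\mathbb R\to[-1,1]$ satisfies $th(t)\ge0$, the bathtub principle on each half-line gives
$$\Big(\int h\Big)^2\le2\int|t||h|,\qquad \Big(\int|h|\Big)^2\le4\int|t||h|.\tag{7}$$

**Centering.** Let $\chi:[0,\infty)\to[-1,1]$ be Lipschitz and nondecreasing, equal to $1$ for large $r$, and zero only at $r=1$. For a lawn $f$ put
$$A(f)=\min_z\int\chi(|x-z|)(f-1_{B+z})\,dx .$$
The integrand equals $|\chi|\,|f-1_{B+z}|$. The minimum is attained, because it amounts to maximizing $(1-\chi(|\cdot|))*f$, a nonnegative $C^1$ function vanishing at infinity. The functional $A$ is continuous in $L^1$, vanishes only on balls, and is at most $\inf_z\|f-1_{B+z}\|_1$.

We call $f$ *centered* if $z=0$ is a minimizer. In that case $g=f-1_B$ satisfies
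$$\int g\,dx=0,\qquad\int g(x)\chi'(|x|)\frac x{|x|}\,dx=0.\tag{8}$$

## 4. Small jumps

Fix $N\ge3$; constants in this section may depend on $N$. Take $\chi(r)=\min(r-1,1)$. For centered $f$ and $0<\eta\le1$ we have $\|g\|_1\le C\eta+A(f)/\eta$. Hence $\|g\|_1^2\le CA(f)$, and Theorem 2 follows from the next result.

**Proposition 5.** There are $d_N,c>0$ such that $D_d(f)\ge c\,d\,A(f)$ for all lawns $f$ and all $0<d\le d_N$.

For a density $F$ define the nonlocal perimeter
$$P_d(F)=\int F\,(1-S_dF)=\int F-I_d(F).$$
For lawns, $D_d(f)=P_d(f)-P_d(1_B)$.

We use the inequality behind the chained Bell inequalities (cf. [KP]):
$$b_0(1-b_n)\le\sum_{i=1}^nb_{i-1}(1-b_i)\qquad\text{for }b_i\in[0,1].\tag{9}$$
It follows by induction from $a(1-c)\le a(1-b)+b(1-c)$.

For $n\ge2$, every vector of length at most $nd$ is a sum of $n$ vectors of length $d$. Averaging (9) over translations and rotations of such a polygon gives
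$$P_r(F)\le nP_d(F)\qquad(0\le r\le nd,\ n\ge2).\tag{10}$$
The average of $P_{|h|}(F)$ over $h\in\rho B$ is at least $\|F\|_1(1-\rho^{-N}\|F\|_1)$. Taking $n=\lceil\rho/d\rceil$, we obtain
$$P_d(F)\ge\frac d{4\rho}\|F\|_1\qquad\text{if }\rho\ge2d\text{ and }\rho^N\ge2\|F\|_1 .\tag{11}$$

*Proof of Proposition 5.* Suppose it fails. Then there is a sequence of jumps $d\to0$ and centered lawns $f$ with $A=A(f)>0$ and
$$D_d(f)\le o(d)\,A.\tag{12}$$
All limits below are along this sequence.

**Step 1: $\|g\|_1\to0$.** We use a standard mollification argument (cf. [Br]). Let $\operatorname{Per}$ be the classical perimeter, normalized consistently with our measure. By (12),
$$2P_d(f)\le2P_d(1_B)+o(d)\le d\,\mathbb E|\omega_1|\operatorname{Per}(B)+o(d).$$
Let $v$ be the convolution of $f$ with a standard radial mollifier of radius $\rho=d^{1/3}$. Since $|a-b|\le a(1-b)+b(1-a)$ on $[0,1]^2$,
$$\mathbb E\|v(\cdot+d\omega)-v\|_1\le\mathbb E\|f(\cdot+d\omega)-f\|_1\le2P_d(f).$$
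By Taylor's formula, the left side is $d\,\mathbb E|\omega_1|\,\|\nabla v\|_1+O(d^2/\rho^2)$. Therefore $\|\nabla v\|_1\le\operatorname{Per}(B)+o(1)$.

By (10), $\int[f(1-v)+v(1-f)]\le C\rho$. This integrand dominates both $|f-v|$ and $\min(v,1-v)$. The coarea formula gives a level $t\in[\sqrt\rho,1-\sqrt\rho]$ for which $U=\{v>t\}$ satisfies $\operatorname{Per}(U)\le\operatorname{Per}(B)+o(1)$. Moreover $|1_U-v|\le\rho^{-1/2}\min(v,1-v)$, so $\|1_U-f\|_1\to0$.

By the quantitative isoperimetric inequality [FMP], sets whose volume and perimeter tend to those of $B$ converge to $B$ in $L^1$ after translation. Thus $A\to0$, and hence $\|g\|_1\to0$.

**Step 2: reduction to a thin annulus.** Put
$$\eta=\max\{(2d)^{1/2},(2\|g\|_1)^{1/(2N)}\},\qquad m(b)=\int_{||x|-1|>b}|g| .$$
Then $\eta\to0$ and $\eta/d\to\infty$. We claim that some $b\in[\eta,3\eta]$ satisfies
$$m(b)-m(b+d)\le\frac d{16\eta^2}\,m(b)+o(d)A.\tag{13}$$

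Let $L=\lfloor\eta/d\rfloor$ and $m_i=m(\eta+id)$. If $m_i-m_{i+1}\le dm_i/(16\eta^2)$ for some $i<L$, we are done. Otherwise
$$m_L\le e^{-1/(32\eta)}m_0\le e^{-1/(32\eta)}A/\eta.$$
Then some $i\in[L,2L)$ has
$$m_i-m_{i+1}\le m_L/L\le2d\eta^{-2}e^{-1/(32\eta)}A=o(d)A.$$
This proves (13).

Fix such a $b$ and write $m=m(b)$. Define
$$F_+=f1_{|x|>1+b},\qquad F_-=(1-f)1_{|x|<1-b},\qquad f_0=f-F_++F_- .$$
So $f_0=1$ for $|x|<1-b$ and $f_0=0$ for $|x|>1+b$. Expanding the quadratic form,
$$P_d(f)=P_d(f_0)+P_d(F_+)+P_d(F_-)-2\langle F_+,S_df_0\rangle-2\langle F_-,S_d(1-f_0)\rangle+2\langle F_+,S_dF_-\rangle .$$
The two subtracted terms total at most $2(m(b)-m(b+d))$. By (13), and (11) with $\rho=\eta^2$,
$$P_d(f)\ge P_d(f_0)+\frac{d\,m}{8\eta^2}-o(d)A.\tag{14}$$

**Step 3: the calibration.** Put
$$g_0=f_0-1_B,\qquad u(\theta)=\int g_0(r\theta)\,dr,\qquad q=\iint|r-1||g_0(r\theta)|\,dr\,d\theta .$$
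Then $A\le C(q+m)$ and $q+m\to0$. By (7), $\|u\|_2^2\le2q$. In the annulus, $\chi'=1$ and $r^{N-1}=1+O(|r-1|)$, so (8) gives
$$\|\Pi u\|_2^2\le C(q+m)^2=o(q+m).\tag{15}$$

We have $1-2\gamma(1)=O(d)$ and $|\int g_0|\le m$. In the annulus, $\gamma'(r)=(1+o(1))a_Nd/2$. Hence (6) yields
$$\begin{aligned}P_d(f_0)-P_d(1_B)&=(1-2\gamma(1))\int g_0-2\int(\gamma-\gamma(1))g_0+2\operatorname{Inv}(f_0)\\&\ge2\operatorname{Inv}(f_0)-(1+o(1))Na_Nd\,q-Cd\,m.\end{aligned}\tag{16}$$

**Step 4: inversions at a fixed angle.** By (4), $p_2(\alpha)\le\cos^2\alpha$. For $l\ge3$,
$$p_l(\alpha)\le\mathbb E|Y|^3=1-\frac32\,\frac{N-2}{N-1}\,\alpha^2+O(\alpha^4).$$
Since $N\ge3$, we can fix a small $\alpha\in(0,1)$ such that $p_l(\alpha)\le1-\frac23\alpha^2$ for all $l\ge2$.

For $r>r'$ define
$$\Delta_\varphi(r,r')=\mathbb E_\varphi\, f_0(r\theta)\big(1-f_0(r'\theta')\big).$$
It vanishes unless $r,r'\in[1-b,1+b]$. Substitute $f_0=1_B+g_0$ and integrate over $r>r'$. The terms linear in $g_0$ give $q$. By symmetry in $\theta,\theta'$, the quadratic term gives $-\frac12\langle u,M_\alpha u\rangle$. Using $\|u\|_2^2\le2q$ and (15),
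$$\iint_{r>r'}\Delta_\alpha\,dr\,dr'=q-\tfrac12\langle u,M_\alpha u\rangle\ge\tfrac23\alpha^2q-o(q+m).\tag{17}$$

**Step 5: chaining.** Let $\mathcal T$ be the set of $(r,r')\in[1-b,1+b]^2$ with $0<r-r'\le6\eta d/\alpha$. Uniformly on $\mathcal T$,
$$\varphi(r,r')=(1+o(1))d,\qquad w(r,r')=(1+o(1))Na_N/d.$$
So we can choose integers $n\ge\alpha/d$ with $nd\to\alpha$ and $n\inf_{\mathcal T}\varphi\ge\alpha$.

Given $r>r'$ in $[1-b,1+b]$, put $r_i=r-i(r-r')/n$. Each pair $(r_{i-1},r_i)$ lies in $\mathcal T$. Put $\varphi_i=\varphi(r_{i-1},r_i)$.

Consider the polygons $\theta_0,\dots,\theta_n$ in $\mathbb S^{N-1}$ with consecutive distances $\varphi_i$. They form an iterated $\mathbb S^{N-2}$-bundle over $\mathbb S^{N-1}$, which is connected because $N\ge3$. The straight polygon has endpoint distance $\sum\varphi_i\in[\alpha,\pi)$. A polygon on a great circle that always steps toward its starting point has endpoint distance at most $\max\varphi_i<\alpha$. Hence some polygon has endpoint distance exactly $\alpha$.

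Apply (9) to $b_i=f_0(r_i\theta_i)$ and average over all rotations of this polygon. We get
$$\Delta_\alpha(r,r')\le\sum_{i=1}^n\Delta_{\varphi_i}(r_{i-1},r_i).$$
Each linear map $(r,r')\mapsto(r_{i-1},r_i)$ has Jacobian $1/n$. Therefore, by (3),
$$\iint_{r>r'}\Delta_\alpha\le n^2\iint_{\mathcal T}\Delta_{\varphi(r,r')}(r,r')\,dr\,dr'\le(1+o(1))\frac{\alpha^2}{Na_Nd}\operatorname{Inv}(f_0).$$
With (17), this gives $2\operatorname{Inv}(f_0)\ge\frac43Na_Nd\,q-o(d)(q+m)$. Inserting this in (16) and (14),
$$D_d(f)\ge\Big(\frac13-o(1)\Big)Na_Nd\,q+\Big(\frac1{8\eta^2}-C\Big)d\,m-o(d)A\ \ge\ c\,d\,A .$$
This contradicts (12). ∎

*Proof of Corollary 4.* We first show that
$$D_d(f)\ge-CA(f)\qquad\text{for all }d\ge d_N.\tag{18}$$
Let $f$ be centered and use (2). Since $k$ is bounded, (5) shows that $V$ is Lipschitz on $\frac12\le r\le\frac32$, uniformly in $d\ge d_N$. (It vanishes there when $d>5/2$.) Since $0\le V\le1$ and $\int g=0$, we get $|\langle g,V\rangle|\le CA(f)$.

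By symmetry,
$$\langle|g|,S_d|g|\rangle\le2\int|g(x)|\;\mathbb P\big(\,||x+d\omega|-1|\le||x|-1|\,\big)\,dx .$$
For $|x|\in[\frac12,\frac32]$, the density of $|x+d\omega|$ on $[\frac12,\frac32]$ is at most $3a_N/d$. So the probability is at most $C|\chi(|x|)|$ for all $x$. This proves (18).

Now let $|E|=|RB|$ and $f=1_{E/R}$. The energy of $E$ minus that of $RB$ equals $R^N\int D_{|h|/R}(f)\,d\mu(h)$. By Proposition 5 and (18), this is at least
$$R^{N-1}A(f)\Big(c\int_{|h|\le d_NR}|h|\,d\mu-\frac C{d_N}\int_{|h|>d_NR}|h|\,d\mu\Big).$$
The bracket is positive for large $R$. ∎

## 5. High dimensions

Fix $\varepsilon\in(0,1)$. In this section $N\to\infty$ and $\varepsilon\le d\le e^{2/N}$. Constants depend only on $\varepsilon$. All $o(\cdot)$ terms are uniform in $d$ and in the densities involved. Put
$$\kappa=\frac{k(d/2)}{Nd},\qquad\lambda=\frac{d^2}{4-d^2},\qquad\lambda'=\Big(1-\frac3N\Big)\lambda,\qquad s_0=\frac1{1-\lambda},\qquad d(s)=de^{s/N}.$$
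For large $N$ we have $\varepsilon^2/5\le\lambda'\le\lambda\le2/5$, and
$$\kappa\ge cN^{-1/2}(3/4)^{N/2}.\tag{19}$$

### 5.1 Comparison with a solid ball kernel

For a density $F$ define
$$K_s(F)=\int_{-\infty}^sI_{d(\sigma)}(F)\,e^\sigma d\sigma=d^{-N}\iint_{|x-y|<d(s)}F(x)F(y)\,dx\,dy .$$
This kernel is radially nonincreasing. By the Riesz rearrangement inequality and the bathtub principle [LL], balls maximize $K_s$ among densities of given mass.

Let $G(s)=I_{d(s)}(1_B)$. By (6), with $|x|=e^{-t/N}$,
$$G(s)=\int_0^\infty e^{-t}\int_{s+t}^\infty k\Big(\frac{d(\sigma)}2\Big)\frac{d(\sigma)}N\,d\sigma\,dt .$$
The function $\sigma\mapsto\log k(d(\sigma)/2)$ is concave, with slope $-\lambda'$ at $0$. So the inner integrand is at most $C\kappa e^{-\lambda'\sigma}$. For fixed $\sigma$ it equals $(1+o(1))\kappa d^2e^{-\lambda\sigma}$. Thus
$$G(s)\le C\kappa e^{-\lambda's}\qquad(s\in\mathbb R),\tag{20}$$
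and dominated convergence gives $G(s)=(1+o(1))\kappa d^2e^{-\lambda s}/(\lambda(1+\lambda))$ for fixed $s$. Integrating in $s$,
$$K_{s_0}(1_B)=(1+o(1))\,es_0\,I_d(1_B),\qquad I_d(1_B)\asymp\kappa.\tag{21}$$

The multiplier of $S_d$ is $j(d|\xi|)$, where $\nu=N/2-1$ and
$$j(x)=\Gamma(\nu+1)(2/x)^\nu J_\nu(x)=\prod_i(1-x^2/z_i^2).$$
We use the classical facts that $|J_\nu|\le1$ and that the positive zeros $z_i$ of $J_\nu$ exceed $\nu$ [W]. Note that
$$\frac2{0.99\,e}<0.744<\frac34.$$
Hence Stirling's formula and (19) give
$$|j(x)|\le\Gamma(\nu+1)(2/x)^\nu\le o(\kappa)\,(\nu/x)^2\qquad(x\ge0.99\nu).\tag{22}$$
So the oscillating part of the multiplier is negligible throughout our range of $d$.

**Lemma 6.** For every density $F$ of mass $m$,
$$I_d(F)\le\frac{1+o(1)}{es_0}K_{s_0}(F)+o(\kappa)\,m,\tag{23}$$
$$I_d(F)\le\kappa\,\big(Cm^{\lambda'}+o(1)\big)\,m.\tag{24}$$

*Proof.* On $[0,\nu)$ we have $j>0$. There the function
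$$\ell(x)=-\frac{xj'(x)}{j(x)}=\sum_i\frac{2x^2}{z_i^2-x^2}$$
increases from $0$. Bessel's equation gives $x\ell'=\ell^2-2\nu\ell+x^2$. If $\ell(x)=\nu$ for some $x<\nu$, then $\ell'(x)<0$, which is impossible. Hence $0\le\ell<\nu$. Differentiating the series gives $0\le x\ell'\le2\ell/(1-x^2/\nu^2)$.

Fix $L>0$ and let $\sigma\in[-L,s_0]$. For $x\le0.99\nu$, these bounds show that the second derivative of $\log j(xe^{\sigma/N})$ in $\sigma$ is $O(1/N)$. So, uniformly,
$$j(xe^{\sigma/N})=(1+o(1))\,j(x)\,e^{-\sigma\ell(x)/N}.$$
Put $y=1-\ell(x)/N\in[\frac12,1]$. Since $e^{s_0y}/y\ge es_0$,
$$\int_{-L}^{s_0}j(xe^{\sigma/N})e^\sigma d\sigma\ge\big(es_0-2e^{-L/2}-o(1)\big)j(x).$$
For $x>0.99\nu$, both this integral and $j(x)$ are $o(\kappa)$. This follows from (22) and the bound $|j(xe^{\sigma/N})|\le e^{L/2}\Gamma(\nu+1)(2/x)^\nu$.

We have $K_{s_0}(F)\ge\int_{-L}^{s_0}I_{d(\sigma)}(F)e^\sigma d\sigma$ and $\|F\|_2^2\le m$. Since $L$ is arbitrary, Plancherel's theorem gives (23).

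For a ball $B'$ of measure $m$, scaling gives $I_{d(\sigma)}(1_{B'})=m\,G(\sigma-\log m)$. By (20),
$$K_{s_0}(F)\le K_{s_0}(1_{B'})\le C\kappa m^{1+\lambda'}.$$
Now (24) follows from (23). ∎

### 5.2 Local optimality, uniformly in the dimension

Use the radial coordinate $t=N\log r$, so that $dx=e^tdt\,d\theta$. Define $A$ using $\chi=\max(-1,\min(t,1))$.

**Lemma 7.** There are $A_0,c,C>0$ such that, for large $N$, every lawn with $A(f)\le A_0$ satisfies
$$D_d(f)\ge c\kappa A(f)-C(d^2-1)_+^{N/2}.$$
The last term is zero for $d\le1$, and is $o(\kappa)$ for $d\le e^{2/N}$.

*Proof.* Center $f$. Let $\tau\in(0,1)$ be a small number, chosen below. Put
$$g_0=g1_{|t|<\tau},\qquad g_1=g-g_0,\qquad m=\|g_1\|_1,$$
$$u=\int g_0\,dt,\qquad q=\iint|t||g_0|\,dt\,d\theta .$$
Then $\tau m\le A(f)\le eq+m$. By (7) and Cauchy–Schwarz,
$$\|u\|_2^2\le2q,\qquad\int|t|\,\|g_0(t,\cdot)\|_2\,dt\le\tau\sqrt q.\tag{25}$$
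Let $\varphi_0=\varphi(1,1)$ and $\zeta=\cos\varphi_0=1-d^2/2$. The number $\zeta$ stays in a compact subset of $(0,1)$. We estimate the terms in (2).

**(a) The linear term.** By (5),
$$-\frac{dV}{dt}=k\Big(\frac{r^2+d^2-1}{2rd}\Big)\frac{r^2+1-d^2}{2Nrd}.$$
This equals $\kappa\zeta$ at $t=0$, and its logarithmic derivative is bounded on $|t|\le1$. It is nonnegative outside the ball $\{r^2<d^2-1\}$, which has measure $(d^2-1)_+^{N/2}$. Since $\int g=0$ and $tg\ge0$,
$$-2\langle g,V\rangle=2\int(V|_{t=0}-V)\,g\ \ge\ \kappa(2\zeta-C\tau)q+c\kappa\tau m-C(d^2-1)_+^{N/2}.\tag{26}$$

**(b) The low harmonics.** The first identity in (8), together with (25), gives $|\int u\,d\theta|\le C\tau\sqrt q+m$.

The second identity in (8) says that $\int_{-1}^1g\,e^{(1-1/N)t}dt$ has no component of degree one. Write this function as $u+h_0+h_1$, where $h_1$ is the contribution of $\tau\le|t|\le1$. By (25), $\|h_0\|_2\le C\tau\sqrt q$. Also $|h_1|\le C$ and $\|h_1\|_1\le Cm$.

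For linear functions on the sphere, the $L^4$ norm is at most $3^{1/4}$ times the $L^2$ norm. By duality, the degree-one part of $h_1$ has $L^2$ norm at most $C\|h_1\|_{4/3}\le Cm^{3/4}$. Hence
$$\|\Pi u\|_2^2\le C\tau^2q+Cm^{3/2}.\tag{27}$$

**(c) The quadratic term near the sphere.** By (3),
$$\langle g_0,S_dg_0\rangle=\kappa\iint\langle g_0(t,\cdot),T(t,t')g_0(t',\cdot)\rangle\,dt\,dt',$$
where
$$T(t,t')=\frac{rr'w(r,r')}{N^2\kappa}M_{\varphi(r,r')},\qquad T(0,0)=M_{\varphi_0}.$$

We claim that the eigenvalues of $T$ have bounded first and second derivatives on $[-1,1]^2$, uniformly in the degree $l$. The explicit formulas in (3) show that the scalar factor and the angle $\varphi$ have bounded derivatives up to order two. They also show that $\sin\varphi\ge c$. By (4), for $l\ge2$,
$$|p_l'|+|p_l''|\le2\,\mathbb E\,l^2|Y|^{l-2}\le C\,\mathbb E(1-|Y|^2)^{-2}=\frac{C}{\sin^{4}\varphi}\,\mathbb E(1-Z^2)^{-2}\le C$$
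for large $N$. The cases $l=0,1$ are immediate, and the claim follows.

Therefore, in operator norm,
$$T(t,t')=M_{\varphi_0}+[T(t,0)-M_{\varphi_0}]+[T(0,t')-M_{\varphi_0}]+O(|t||t'|),$$
and the brackets are $O(|t|)$ and $O(|t'|)$. For the first bracket, integrate in $t'$ first, which produces $u$. For the second, integrate in $t$ first. By (25), the last three terms contribute at most $C\tau q$ to the double integral.

For $l\ge2$ we have $|p_l(\varphi_0)|\le\mathbb E|Y|^2\le\zeta^2+1/(N-1)$. With (25) and (27), this gives
$$\langle g_0,S_dg_0\rangle\le\kappa\big(2\zeta^2+C\tau+o(1)\big)q+C\kappa m^{3/2}.\tag{28}$$

**(d) The remaining quadratic terms.** Let $\Lambda=(1-N^{-2}\Delta)^{-1}$ on $L^2(\mathbb R^N)$. We have $j>0$ on $[0,0.99\nu]$. So by (22) there is $\delta=o(\kappa)$, $\delta>0$, such that $S'=S_d+\delta\Lambda$ is positive semidefinite.

For smooth $\psi$, on each ray,
$$\sup_{|t|\le1}|\psi|^2\le C\int_{-1}^1(\psi^2+N^{-2}|\nabla\psi|^2)\,e^tdt.$$
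Together with the second bound in (7), this gives
$$\langle g_0,\psi\rangle^2\le Cq\,\big(\|\psi\|_2^2+N^{-2}\|\nabla\psi\|_2^2\big).$$
By duality, $\langle g_0,\Lambda g_0\rangle\le Cq$. Thus (28) also holds with $S'$ in place of $S_d$. By (24),
$$\langle g_1,S'g_1\rangle\le I_d(|g_1|)+\delta m\le\kappa\big(Cm^{\lambda'}+o(1)\big)m.$$
For $\beta\in(0,1)$, positivity of $S'$ gives
$$\langle g,S_dg\rangle\le\langle g,S'g\rangle\le(1+\beta)\langle g_0,S'g_0\rangle+(1+\beta^{-1})\langle g_1,S'g_1\rangle .$$

**(e) Conclusion.** Combining these bounds with (2) and (26),
$$\begin{aligned}\frac{D_d(f)+C(d^2-1)_+^{N/2}}\kappa\ \ge\ &\big[2\zeta-2(1+\beta)\zeta^2-C\tau-o(1)\big]\,q\\&+\big[c\tau-Cm^{1/2}-(1+\beta^{-1})(Cm^{\lambda'}+o(1))\big]\,m.\end{aligned}$$
Choose $\beta$ and then $\tau$ so small that the first bracket is bounded below by a positive constant for large $N$. Since $m\le A_0/\tau$, we can then choose $A_0$ so small that the second bracket is at least $c\tau/2$ for large $N$. These choices depend only on $\varepsilon$. The lemma follows from $A(f)\le eq+m$. ∎

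### 5.3 Proof of Theorem 3

We pass from local to global optimality by a continuous rearrangement, an idea used in [Ch, DEFFL]. Rearrangement may decrease $I_d$, so we apply it to $K_{s_0}$.

Let $\varepsilon\le d\le1$, so that $s_0\le3/2$. Let $f$ be a lawn with $I_d(f)\ge I_d(1_B)$. If $A(f)\le A_0$, Lemma 7 gives $A(f)=0$, so $f$ is the indicator of a ball. It remains to exclude $A(f)>A_0$ for large $N$.

By (21) and (23),
$$K_{s_0}(f)\ge K_{s_0}(1_B)-o(\kappa).\tag{29}$$
Consider the set of lawns $h$ with $K_{s_0}(h)\ge K_{s_0}(f)$. It is closed in $L^1$. Let $\mathcal C$ be its connected component containing $f$. We claim that $1_B\in\mathcal C$.

For a half-space $H$, the polarization $h^H$ rearranges the two values of $h$ at each pair of mirror points so that the larger one lies in $H$. We use two standard facts [BS, VS]:

- Polarization does not decrease $\iint h(x)h(y)W(|x-y|)\,dx\,dy$ when $W\ge0$ is nonincreasing.
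- For nonnegative $f\in L^1$, some sequence of iterated polarizations converges in $L^1$ to the symmetric decreasing rearrangement $f^*$.

Translate $H$ so that it increases to $\mathbb R^N$. Then $h^H$ varies continuously in $L^1$ and tends to $h$, since $\|h^H-h\|_1\le2\int_{H^c}h$. By the first fact, $h\in\mathcal C$ implies $h^H\in\mathcal C$. Components are closed, so the second fact gives $f^*\in\mathcal C$.

The convolution of $f^*$ with the kernel of $K_{s_0}$ is radially nonincreasing. By the bathtub principle, its integral against $1_B$ is at least $K_{s_0}(f^*)$. Also $K_{s_0}(1_B)\ge K_{s_0}(f^*)$. Hence $K_{s_0}\ge K_{s_0}(f^*)$ on the segment from $f^*$ to $1_B$. This proves the claim.

Suppose $A(f)>A_0$. Since $A$ is continuous and $A(1_B)=0$, some $h\in\mathcal C$ has $A(h)=A_0$. For $0\le\sigma\le s_0$, the jump $d(\sigma)$ lies in $[\varepsilon,e^{2/N}]$, and its value of $\kappa$ is comparable to that of $d$. Since balls maximize $K_0$, Lemma 7 gives
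$$K_{s_0}(1_B)-K_{s_0}(h)=K_0(1_B)-K_0(h)+\int_0^{s_0}D_{d(\sigma)}(h)\,e^\sigma d\sigma\ \ge\ c\kappa A_0-o(\kappa).$$
As $K_{s_0}(h)\ge K_{s_0}(f)$, this contradicts (29) for large $N$. ∎
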